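\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

\begin{document}
\title{The eigenvalues of Osserman metrics with nondiagonalizable Jacobi operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An Osserman manifold whose index is small compared with its dimension is shown to have the Jacobi eigenvalues of a real, complex or quaternionic space form. Nothing is assumed about the Jordan normal form. In signature $(p,q)$, the ratio $1:4$ of the eigenvalues holds as soon as $q\geq 17p$.
\end{abstract}

\begin{enumerate}
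\item[] {\bf 2020 M. S. C.:} 53C50, 53B30, 53C25
\item[] {\bf Key words:} Jacobi operator, Osserman conjecture, indefinite space form, Szab\'o operator, Stiefel--Whitney class.
\end{enumerate}

\section{Introduction}

The Jacobi operators $R_X=R(\cdot,X)X$ determine the curvature of a pseudo-Riemannian manifold, and it is natural to ask how much of the geometry is retained by their eigenvalues. Let $(M,g)$ have dimension $n=p+q$, with $p$ timelike and $q$ spacelike directions. It is called \emph{Osserman} if the characteristic polynomial of $R_X$ is the same for all spacelike unit vectors $X\in TM$. The coefficients of this polynomial are homogeneous polynomials in $X$, so that
\begin{equation}\label{oss}
\det(t-R_X)=t\prod_{i=1}^{n-1}\bigl(t-\lambda_i\la X,X\ra\bigr)
\end{equation}
for every real or complex tangent vector $X$. We call the constants $\lambda_i$ the \emph{Jacobi eigenvalues} of $M$. A real space form has a single Jacobi eigenvalue. A non-flat complex or quaternionic space form has two, $\mu$ and $4\mu$, and the multiplicity of $4\mu$ is $1$ or $3$, respectively.

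Riemannian Osserman manifolds of dimension $n\neq16$ are flat or locally rank-one symmetric, by work of Chi \cite{Chi} and Nikolayevsky \cite{Ni1}, \cite{Ni2}. Lorentzian ones have constant curvature \cite{BBG}, \cite{GKVa}. In every other signature $R_X$ may have Jordan blocks, and local symmetry fails. The first counterexamples had nilpotent Jacobi operators (see \cite{GKV}, \cite{FG}). In signature $(2,2)$, Bla\v zi\'c, Bokan and Raki\'c \cite{BBR} proved that distinct eigenvalues are in the ratio $1:4$ when the Jordan form is constant. D\'{\i}az-Ramos, Garc\'{\i}a-R\'{\i}o and V\'azquez-Lorenzo \cite{DGV} then described the nondiagonalizable metrics with this ratio. Further non-nilpotent examples were found by Derdzinski \cite{De} in dimension four, and in \cite{CGGV} in all higher neutral signatures.

All the examples known to us have the eigenvalues of a flat or rank-one symmetric space. This suggests the form in which the Osserman conjecture might survive in indefinite signature:
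\begin{center}
\emph{Does every Osserman manifold have the Jacobi eigenvalues\\ of a flat or rank-one symmetric space?}
\end{center}
Algebra alone does not force this. Clifford modules yield Osserman algebraic curvature tensors with arbitrary real eigenvalues \cite{GSV}, and in neutral signature every Jordan form occurs \cite{GI1}. The earlier positive results above dimension four and index one assume that the Jacobi operators are diagonalizable \cite{BCGHV}, or that their Jordan form is constant, which for $p<q$ implies diagonalizability \cite{GI2}. We make no such assumption. Replacing $g$ by $-g$, any non-neutral signature is reduced to $p<q$.

\bigskip
\noindent{\bf Main Theorem.}
\emph{Let $(M,g)$ be an Osserman manifold of signature $(p,q)$, $1\leq p<q$.
\begin{enumerate}
\item[{\rm(i)}] The Jacobi eigenvalues are real. One of them, $\mu$, has multiplicity at least $q$, and all nontrivial Jordan blocks belong to $\mu$. The sum $\nu$ of the other multiplicities is $0$ unless $p$ and $q$ are even, and is at most $1$ unless $p$ and $q$ are divisible by $4$.
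\item[{\rm(ii)}] If $q\geq17p$, then every Jacobi eigenvalue other than $\mu$ equals $4\mu$.
\item[{\rm(iii)}] There is an absolute constant $C\geq17$ such that $\nu\in\{0,1,3\}$ if $q\geq Cp^2$.
\end{enumerate}
Consequently $M$ has the Jacobi eigenvalues, with multiplicities, of a real, complex or quaternionic space form of signature $(p,q)$ whenever $q\geq Cp^2$. The bound $q\geq17p$ suffices unless $p$ and $q$ are both divisible by $4$.}
\bigskip

Thus, for each fixed index, the question has a positive answer in all but finitely many dimensions. If $p\neq q$ and one of $p$, $q$ is odd, part (i) answers it with no further restriction. We also settle index two in every dimension $n\geq5$ (Theorem \ref{indextwo}). In arbitrary signature, the neutral one included, we obtain the ratio $1:4$ when $R_X$ differs from a scalar by an operator of small rank (Theorem \ref{anysig}). The cases that remain open are listed in Remark \ref{open}.

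Three known results will be used, the last one only for Theorem \ref{indextwo}.

\medskip
\noindent{\bf Fact A.} \cite[\S27]{St} If the tangent bundle of $S^m$ is the sum of two subbundles of positive rank, then $m$ is odd. If both have rank at least $2$, then $m\equiv3 \pmod 4$.

\medskip
\noindent{\bf Fact B.} \cite{GLR} A nilpotent self-adjoint operator on an inner product space of index $k$ has rank at most $2k$. (The space is an orthogonal sum of Jordan blocks, and a block of size $s$ has index at least $\lfloor s/2\rfloor$.)

\medskip
\noindent{\bf Fact C.} \cite{BCGHV}, \cite[Chapter 4]{GKV} Let $M$ be Osserman with diagonalizable Jacobi operators and exactly two Jacobi eigenvalues $\lambda$, $\mu$, where $\lambda$ is simple. Suppose that the plane spanned by a unit vector $X$ and its $\lambda$-eigenvector is the same for all unit vectors of that plane. Suppose also that a unit vector $Y$ is a $\mu$-eigenvector for $X$ only if $X$ is one for $Y$. Then $M$ is locally a complex or paracomplex space form.
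\medskip

The Riemannian proofs first classify the algebraic curvature tensors and then apply the Bianchi identity. No such classification is available here. Instead, in \S2 we compute second derivatives of the curvature in directions where it looks like that of a real space form. In \S3 this expresses a squared length as a positive multiple of $\la X,X\ra(\lambda-4\mu)$. Taking $X$ first spacelike and then timelike gives $\lambda=4\mu$.

The use of subbundles of the tangent bundle of a sphere goes back to \cite{Chi}. Our Stiefel--Whitney argument extends that of Gilkey and Ivanova \cite{GI2}. The duality between a vector and its eigenvectors is due to Raki\'c \cite{Ra}, and the idea of looking for Clifford structures comes from \cite{GSV}, \cite{Ni2}.

\section{Jacobi operators of small rank}

In this section the signature is arbitrary and $\mu$ is a fixed real number. We write $|X|^2=\la X,X\ra$, which may be negative. Our conventions are $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$ and $R(X,Y,Z,U)=\la R(X,Y)Z,U\ra$. Put
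$$
T(X,Y)Z=R(X,Y)Z-\mu\bigl(\la Y,Z\ra X-\la X,Z\ra Y\bigr),
$$
and let $T^U=\nabla_UT$ and $T^{UW}=\nabla^2_{U,W}T$. All of these are algebraic curvature tensors. For each of them a subscript denotes the Jacobi operator, which we identify with a symmetric bilinear form, and a double subscript denotes its polarization:
$$
T_X(Y,Z)=T(Y,X,X,Z),\qquad T_{X,P}=\tfrac12(T_{X+P}-T_X-T_P).
$$
Thus $T_XX=0$, $T_X=R_X-\mu|X|^2$ on $X^\perp$, and $T_{X,P}(Y,Y)=T_Y(X,P)$. The \emph{Szab\'o operator} is $S_X=T^X_X$. The second Bianchi identity and the Ricci identity read
$$
T^X(Y,Z)+T^Y(Z,X)+T^Z(X,Y)=0,\qquad T^{UW}-T^{WU}=R(U,W)\cdot T.
$$
Here a skew-adjoint operator $L$ acts by $(L\cdot T)(a,b,c,d)=-T(La,b,c,d)-\dots-T(a,b,c,Ld)$.

\subsection{Vectors of maximal rank}

Let $r$ be the maximum of $\operatorname{rank}T_X$ over $X\in TM$. Call $X$ \emph{regular} if $\operatorname{rank}T_X=r$. Regular vectors form an open subset of $TM$. We work at a point $x$ where one exists, and put $V=T_xM$. The regular vectors are then dense in $V$.

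Parallel transport turns $T^U_X$ and $T^{UW}_X$ into a first and a mixed second partial derivative of a family of operators of rank at most $r$. Writing these as limits of difference quotients gives, for all $X$, $U$, $W$,
\begin{equation}\label{ranks}
\operatorname{rank}T^U_X\leq2r,\qquad \operatorname{rank}T^{UW}_X\leq4r .
\end{equation}

Let $N(s,t)$ be a smooth family of self-adjoint operators of constant rank. Any $Y\in\ker N(0,0)$ extends to a smooth section $Y(s,t)$ of the kernel. Differentiating $NY=0$ gives the first two of the following relations. The third follows by differentiating $\la(\partial_tN)Y,Y\ra=0$.
\begin{equation}\label{pert}
\begin{gathered}
N\,\partial_sY=-(\partial_sN)Y,\qquad \la(\partial_sN)Y,Y\ra=0,\\
\la(\partial_s\partial_tN)Y,Y\ra=-2\la(\partial_tN)Y,\partial_sY\ra .
\end{gathered}
\end{equation}
In particular, $\partial_sN$ maps the kernel of $N$ into its image. If $(\partial_sN)Y=0$ at the origin, then $\partial_sY\in\ker N$ there, and we may choose the extension so that $\partial_sY=0$ at the origin.

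\begin{lemma}\label{dual}
Let $e$ be regular and $T_eX=0$.
\begin{enumerate}
\item[{\rm(a)}] $T_Xe=0$, and $T^U_e(X,X)=0$ for every $U$.
\item[{\rm(b)}] If $T^U_eX=0$, then $T^U_Xe=0$, and $T^{UW}_e(X,X)=T^{WU}_e(X,X)=0$ for every $W$.
\item[{\rm(c)}] If $S_eX=0$, then $S_Xe=0$.
\end{enumerate}
\end{lemma}

\pf
Applied to $T_{e+sU}$, the second relation in (\ref{pert}) gives $T_X(e,U)=0$. Applied to $T_{e(s)}$, with $e(s)$ parallel along a curve of initial velocity $U$, it gives $T^U_e(X,X)=0$. This proves (a).

In (b) we can choose $X(s)\in\ker T_{e(s)}$ with vanishing covariant derivative at $s=0$. By (a), $T_{X(s)}e(s)=0$, and differentiating gives $T^U_Xe=0$. The remaining claim is the third relation in (\ref{pert}).

In (c), part (b) with $U=e$ gives $T^e_Xe=0$. By the Bianchi identity and (a),
$$
T^X_e(U,X)=T^U_e(X,X)-T^e_X(U,e)=0\quad\text{for all }U.
$$
So $T^X_eX=0$, and (b) with $U=X$ gives $S_Xe=0$.
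\qed

\subsection{The second derivative of the curvature}

\begin{lemma}\label{key}
Let $X,P\in V$, and let $A$ be the skew-adjoint operator $T(X,P)$. Suppose that $Y$ is orthogonal to $X$ and $P$, and that $T_XY=T_PY=T_{X+P}Y=0$. Then
\begin{equation}\label{key1}
2\,T_{X,Y}P=-\tfrac32AY,
\end{equation}
\begin{equation}\label{key2}
T^{YY}_X(P,P)=2\mu\,T_X(P,P)\,|Y|^2-\tfrac32|AY|^2+\mathcal{E}(Y,Y),
\end{equation}
where
\begin{equation}\label{err}
\mathcal{E}=T^{XX}_P+T^{PP}_X-T^{XP}_{X,P}-T^{PX}_{X,P}+T_{X,\,T_PX}+T_{P,\,T_XP}.
\end{equation}
\end{lemma}

\pf
Since $T_{X,P}Y=0$, we have $T(Y,X)P=-T(Y,P)X$. The first Bianchi identity gives $T(Y,X)P-T(Y,P)X=-AY$. Hence
$$
T(Y,P)X=\tfrac12AY,\qquad R(Y,X)P=\mu\la X,P\ra Y-\tfrac12AY .
$$
As $2T_{X,Y}P=T(P,X)Y+T(P,Y)X$, this proves (\ref{key1}).

The second Bianchi identity gives $T^Y_X(P,P)=T^X(Y,P,P,X)+T^P(Y,X,X,P)$. Differentiate this tensor identity in the direction $Y$ and commute the derivatives:
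$$
T^{YY}_X(P,P)=T^{XY}(Y,P,P,X)+T^{PY}(Y,X,X,P)+Q(X,P)+Q(P,X),
$$
where $Q(X,P)=(R(Y,X)\cdot T)(Y,P,P,X)$. Using the Bianchi identity once more,
$$
T^{XY}(Y,P,P,X)=\bigl(T^{XX}_P-T^{XP}_{X,P}\bigr)(Y,Y),
$$
and likewise with $X$ and $P$ interchanged. The four terms of $Q(X,P)$ are
\begin{align*}
-T(R(Y,X)Y,P,P,X)&=R_Y(X,T_PX)=\mu\,T_X(P,P)|Y|^2+T_{X,\,T_PX}(Y,Y),\\
-T(Y,R(Y,X)P,P,X)&=\la AY,R(Y,X)P\ra=-\tfrac12|AY|^2,\\
-T(Y,P,R(Y,X)P,X)&=\tfrac12\la AY,R(Y,X)P\ra=-\tfrac14|AY|^2,\\
-T(Y,P,P,R(Y,X)X)&=0 .
\end{align*}
Adding these and the corresponding terms of $Q(P,X)$ gives (\ref{key2}).
\qed

\subsection{A large subspace on which the Szab\'o operator vanishes}

This subsection is not needed for parts (i) and (ii) of the Main Theorem.

\begin{theorem}\label{szabo}
There are a nonempty open subset of $M$, at each point of which regular vectors exist, and a smooth subbundle $B$ of its tangent bundle, of codimension at most $15r^2$, such that $S_X=0$ for all $X\in B$. Moreover, for $a,b,c,Y\in B$ and arbitrary $U$,
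\begin{equation}\label{swap}
T^Y(a,b,c,U)=\tfrac12\,T^U(a,b,c,Y).
\end{equation}
In particular, $\nabla T$ vanishes when all five of its arguments lie in $B$.
\end{theorem}

\pf
\emph{The first step.} Fix a regular $e\in V$ and let $K=\ker T_e$. Choose $e_1,\dots,e_r$ spanning a complement $F$ of $K$, such that all $e_i$ and $e+e_i$ are regular. Let $B$ consist of the vectors $X$ satisfying, for all $i$ and $j$,
\begin{gather}
T_fX=S_fX=0\quad\text{for } f=e,\ e_i,\ e+e_i,\label{B1}\\
T^e_{e_i}X=T^{e_i}_eX=0,\label{B2}\\
T_{e,X}(e_i,e_j)=T^X_e(e_i,e_j)=0.\label{B3}
\end{gather}
By (\ref{ranks}) these are at most $3r(2r+1)+4r^2+2r^2\leq15r^2$ independent linear conditions. If we extend $e$ and the $e_i$ to vector fields, $B$ becomes the kernel of a smooth bundle map. It is therefore a subbundle on some smaller open set.

Let $X\in B$ and $Z\in F$. By Lemma \ref{dual}, (\ref{B1}) and (\ref{B2}),
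\begin{equation}\label{B4}
T_XZ=S_XZ=0,\qquad T^e_XZ=T^Z_Xe=0,\qquad T^U_X(e,Z)=0\ \text{ for all }U.
\end{equation}
The last equation is obtained by polarizing $T^U_X(f,f)=T^U_f(X,X)=0$.

\step{The second step.} Let $P\in K$. Since $T_e$ is nondegenerate on $F$, there is $Z\in F$ with $T_e(Z,f)=2T_{e,X}(P,f)$ for all $f\in F$. Consider
$$
T_{e+tX}=T_e+2t\,T_{e,X}+t^2T_X .
$$
By (\ref{B3}) and (\ref{B4}), this form agrees with $T_e$ on $F\times F$, and $T_{e+tX}(P-tZ,f)=0$ for all $f\in F$. Its rank is at most $r=\dim F$. Hence $e+tX$ is regular and $P-tZ\in\ker T_{e+tX}$. Lemma \ref{dual}(a) now gives $T^X_{e+tX}(P-tZ,P-tZ)=0$ for all $t$. The coefficient of $t^2$ is
$$
S_X(P,P)-2T^X(P,e,X,Z)-2T^X(P,X,e,Z)+T^X_e(Z,Z)=0 .
$$
The last term vanishes by (\ref{B3}). By the Bianchi identity and (\ref{B4}),
\begin{align*}
T^X(P,e,X,Z)&=T^e_X(P,Z)-T^P_X(e,Z)=0,\\
T^X(P,X,e,Z)&=T^e_X(Z,P)-T^Z_X(e,P)=0.
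\end{align*}
So $S_X$ vanishes on $K\times K$. It also annihilates $F$, and hence $S_X=0$.

\step{The third step.} Differentiate $S_X(Z,U)=0$ with respect to $X\in B$ in a direction $Y\in B$. With the Bianchi identity this gives
$$
3T^Y_X(Z,U)=T^Z_X(Y,U)+T^U_X(Y,Z).
$$
If $Z\in B$ as well, we may interchange $Y$ and $Z$. The two equations together yield $T^Y_X(Z,U)=\frac12T^U_X(Z,Y)$.

The difference of the two sides of (\ref{swap}), as a function of $a,b,c\in B$, is skew in $a,b$ and has zero cyclic sum. We have just shown that it vanishes for $b=c$. So it is totally skew, and therefore zero. The last assertion follows by applying (\ref{swap}) twice.
\qed

\section{Proof of the Main Theorem}

Let $(M,g)$ be Osserman of signature $(p,q)$, $1\leq p<q$. We write $V=V^-\oplus V^+$ for an orthogonal splitting into a negative and a positive definite subspace.

\subsection{The eigenspaces}

The following result contains part (i).

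\begin{theorem}\label{topology}
The Jacobi eigenvalues are real, and exactly one of them, $\mu$, has multiplicity at least $q$. Define $T$ with this $\mu$. Let $\lambda\neq\mu$ be another eigenvalue, and put $\eta=\lambda-\mu$.
\begin{enumerate}
\item[{\rm(a)}] For non-null $X$, the generalized eigenspace of $\lambda$ is $E_\lambda(X)=\ker(T_X-\eta|X|^2)$. It is positive definite if $X$ is spacelike, and negative definite if $X$ is timelike.
\item[{\rm(b)}] If $P\in E_\lambda(X)$, then $T_PX=\eta|P|^2X$.
\end{enumerate}
Moreover $\nu\leq p-1$ and $r\leq2p-2$. If $\nu\geq1$, then $p$ and $q$ are even. If $\nu\geq2$, they are divisible by $4$.
\end{theorem}

\pf
\emph{The first step.} The metric is positive definite on the real form $V^+\oplus iV^-$ of $V\otimes\mathbb{C}$. Let $\mathbb{RP}^{n-1}$ be the projective space of this real form, and let $z$ generate its cohomology mod $2$. The orthogonal complement $H$ of the tautological line bundle has total Stiefel--Whitney class $1+z+\dots+z^{n-1}$.

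By (\ref{oss}), $H\otimes\mathbb{C}$ is the orthogonal sum of the generalized eigenbundles of $R_X/|X|^2$. A complex vector bundle with a nondegenerate symmetric form has a positive definite real form, unique up to isomorphism, because $O(d,\mathbb{C})$ retracts onto $O(d)$. Hence $H\cong\bigoplus_\lambda H_\lambda$, where $H_\lambda$ is such a real form of the eigenbundle of $\lambda$. The top class of $H$ is nonzero. So the top class of each $H_\lambda$ is $z^{\operatorname{rank}H_\lambda}$.

\step{The second step.} Restrict to $\mathbb{P}(V^+)=\mathbb{RP}^{q-1}$. There the real bundle $X^\perp\subset V$ is the orthogonal sum of generalized eigenbundles $F_\alpha$, where $\alpha$ is a real eigenvalue or a conjugate pair. Split $F_\alpha=F_\alpha^+\oplus F_\alpha^-$ orthogonally into a positive and a negative definite subbundle. Then $F^+_\alpha\oplus iF^-_\alpha$ is a positive definite real form of $F_\alpha\otimes\mathbb{C}$. So $F_\alpha\cong\bigoplus_{\lambda\in\alpha}H_\lambda$, and its top class is $z^{\operatorname{rank}F_\alpha}$.

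The sum $\bigoplus F^-_\alpha$ projects isomorphically onto $V^-$, so $\prod w(F^-_\alpha)=1$ in $\mathbb{Z}_2[z]/(z^q)$. The degrees of the factors add up to at most $p<q$. The equation therefore holds in $\mathbb{Z}_2[z]$, and $w(F^-_\alpha)=1$ for each $\alpha$. Similarly $\bigoplus F^+_\alpha$ projects isomorphically onto $X^\perp\cap V^+$, whose top class is $z^{q-1}\neq0$. So each nonzero $F_\alpha^+$ has nonzero top class.

If $\alpha$ were a conjugate pair, the semisimple part of $R_X$ would define a self-adjoint complex structure on $F_\alpha$. This reverses the sign of the metric, so $F^+_\alpha\cong F^-_\alpha\neq0$, contradicting the previous paragraph. Hence all the eigenvalues are real.

If $F_\alpha^-\neq0$, then the top class of $F_\alpha$ vanishes, so $\operatorname{rank}F_\alpha\geq q$. This happens for some eigenvalue $\mu$, since $p\geq1$. No other eigenvalue has multiplicity at least $q$, since $n-1<2q$. Thus $\nu\leq p-1$. Every spacelike $X$ lies in some $V^+$, so its other generalized eigenspaces are positive definite.

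If $\nu\geq1$, the tangent bundles of $S^{n-1}$ and $S^{q-1}$ both have a subbundle of rank $\nu$, and $\nu\leq q-2$. By Fact A, $n$ and $q$ are even, so $\nu\leq p-1\leq q-3$. If $\nu\geq2$, Fact A then shows that $n$ and $q$ are divisible by $4$.

\step{The third step.} A self-adjoint operator on a definite space is diagonalizable. So the polynomial identity
$$
(T_X)^n\prod_{\lambda\neq\mu}\bigl(T_X-(\lambda-\mu)|X|^2\bigr)=0,
$$
in which each eigenvalue appears once, holds for spacelike $X$ and hence for all $X$. This proves the first claim of (a). In particular, $T_X-\eta|X|^2$ has constant rank on the non-null vectors of $TM$.

Apply (\ref{pert}) along $X+sU$. We get $T_P(X,U)=\eta|P|^2\la X,U\ra$, which is (b). If $X$ is timelike and $P\in E_\lambda(X)$ were spacelike, (b) would put $X$ in the positive definite space $E_\lambda(P)$. So the nondegenerate space $E_\lambda(X)$ is negative definite.

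Finally, for timelike $X$ the generalized $\mu$-eigenspace has index $p-1-\nu$. By Fact B, $\operatorname{rank}T_X\leq\nu+2(p-1-\nu)\leq2p-2$. The timelike vectors form an open set, so this bound holds for all $X$.
\qed

\subsection{The ratio of the eigenvalues}

We next prove part (ii), together with a rank estimate needed for part (iii).

\begin{theorem}\label{ratio}
If $q\geq17p$ and $\lambda\neq\mu$ is a Jacobi eigenvalue, then $\lambda=4\mu$. Moreover, at every point where regular vectors exist,
\begin{equation}\label{psi}
\operatorname{rank}T^X(X,P)\leq34p\qquad\text{for all non-null }X\text{ and all }P\in E_\lambda(X).
\end{equation}
\end{theorem}

\pf
Put $\eta=\lambda-\mu\neq0$ and fix $\varepsilon=\pm1$. Choose a regular $X$ with $|X|^2=\varepsilon$, and $P\in E_\lambda(X)$ with $|P|^2=\varepsilon$. By Theorem \ref{topology},
$$
T_XP=\varepsilon\eta P,\qquad T_PX=\varepsilon\eta X,\qquad T_X(P,P)=\eta .
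$$
These relations persist when the pair $(X,P)$ is rotated in the definite plane that it spans. Only finitely many lines of that plane are not regular. After an arbitrarily small rotation, $X$, $P$ and $X+P$ are therefore all regular.

Let $A=T(X,P)$ and $\beta(Y)=T^Y_XP$. Let $\mathcal{Y}$ be the space of vectors $Y$ satisfying
\begin{gather}
T_XY=T_PY=T_{X+P}Y=0,\label{Y1}\\
T^X_PY=T^P_XY=T^X_{X+P}Y=0,\label{Y2}\\
AY\in\ker T_X,\qquad\beta(Y)\in\ker T_X\cap V^+.\label{Y3}
\end{gather}
Here (\ref{Y1}) imposes at most $3r$ linear conditions. By (\ref{pert}), $T^U_e$ maps $\ker T_e$ into the image of $T_e$ when $e$ is regular, so (\ref{Y2}) imposes at most $3r$ more. Finally (\ref{Y3}) imposes at most $2r+p$. Hence
$$
\operatorname{codim}\mathcal{Y}\leq8r+p<17p\leq q ,
$$
and $\mathcal{Y}$ contains a nonzero vector of $V^+$.

Let $Y\in\mathcal{Y}$. It is orthogonal to $P$ and $X$, which lie in the images of $T_X$ and $T_P$. So Lemma \ref{key} applies. The first four terms of (\ref{err}) vanish on $(Y,Y)$, by (\ref{Y2}) and Lemma \ref{dual}(b) applied with $e=P$, $X$ and $X+P$. The last two vanish by (\ref{Y1}). Thus
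\begin{equation}\label{second}
T^{YY}_X(P,P)=2\mu\eta\,|Y|^2-\tfrac32|AY|^2 .
\end{equation}

Let $N(t)$ be a family of self-adjoint operators of constant rank with $N(0)=T_X-\varepsilon\eta$, and suppose that $w=N'(0)P$ lies in $\ker T_X$. Then $N(0)w=-\varepsilon\eta w$. By (\ref{pert}), a section $P(t)$ of the kernel has $P'(0)=w/(\varepsilon\eta)$ modulo $E_\lambda(X)$, and
\begin{equation}\label{shift}
\la N''(0)P,P\ra=-\frac{2}{\varepsilon\eta}\,|w|^2 .
\end{equation}

We apply this twice. First let $N(t)=T_{X+tY}-\eta|X+tY|^2$. Then $w=-\frac32AY$ by (\ref{key1}). Also $\la N''(0)P,P\ra=2T_P(Y,Y)-2\varepsilon\eta|Y|^2=-2\varepsilon\eta|Y|^2$. So (\ref{shift}) gives
$$
|AY|^2=\tfrac49\,\eta^2|Y|^2 .
$$
Next let $N(t)=T_{X(t)}-\varepsilon\eta$, where $X(t)$ is parallel along the geodesic with initial velocity $Y$. Then $w=\beta(Y)$ and $\la N''(0)P,P\ra=T^{YY}_X(P,P)$. Combining (\ref{second}), (\ref{shift}) and the value of $|AY|^2$, we obtain
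\begin{equation}\label{sign}
|\beta(Y)|^2=\frac{\varepsilon}{3}\,\eta^2(\eta-3\mu)\,|Y|^2\qquad\text{for all }Y\in\mathcal{Y}.
\end{equation}
The left side is nonnegative, because $\beta(Y)\in V^+$. Taking $Y$ spacelike gives $\varepsilon(\eta-3\mu)\geq0$. This holds for both signs $\varepsilon$. Hence $\eta=3\mu$, that is, $\lambda=4\mu$.

Now (\ref{sign}) shows that $\beta$ vanishes on $\mathcal{Y}$, so $\operatorname{rank}\beta\leq17p$. By the Bianchi identity,
$$
T^X(X,P,Y,U)=\la\beta(U),Y\ra-\la\beta(Y),U\ra\qquad\text{for all }Y,U\in V.
$$
This gives (\ref{psi}) for a dense set of unit pairs $(X,P)$. Continuity and homogeneity give it for all pairs.
\qed

\subsection{The multiplicity}

It remains to prove part (iii). In this subsection a number is called \emph{small} if it is at most an absolute constant times $p^2$. We write $\equiv$ between operators or bilinear forms whose difference has small rank. Only a bounded number of such estimates will be combined. We choose $C$ so large that all the small numbers which occur are less than $q/2$.

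\begin{theorem}\label{mult}
If $q\geq Cp^2$ and $\nu\geq2$, then $\nu=3$.
\end{theorem}

\pf
By Theorem \ref{ratio}, $\mu\neq0$ and the only other eigenvalue is $4\mu$. Write $E(X)$ for its eigenspace. We work at a point of the open set of Theorem \ref{szabo}. The codimension of $B$ is small, since $r<2p$. Recall also that $\nu<p$.

\step{The first step.} We construct a Clifford structure on a subspace of small codimension. Choose $V^-$ spanned by regular vectors $f_1,\dots,f_p$, and put
$$
B_0=B\cap V^+\cap\ker T_{f_1}\cap\dots\cap\ker T_{f_p}.
$$
For $X\in B_0$, Lemma \ref{dual}(a) shows that $T_X$ annihilates $V^-$. It therefore preserves $V^+$ and is diagonalizable. So for $X\neq0$ it equals $3\mu|X|^2$ times the orthogonal projection onto $E(X)$. In particular, the form $T_X$ is semidefinite of rank $\nu$.

Fix a unit $X_0\in B_0$ and an orthonormal basis $P_1,\dots,P_\nu$ of $E(X_0)$. Let $B_1$ consist of the $X\in B_0$ with $T_{P_i}X=0$ and $T_{X_0,X}(P_i,P_j)=0$ for all $i,j$. Its codimension is small. Define linear maps $J_i:B_1\to V$ by
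$$
J_iX=\frac{2}{3\mu}\,T_{X_0,X}P_i .
$$
For $X\in B_1$ we have $T_X(P_i,P_i)=T_{P_i}(X,X)=0$, and so $T_XP_i=0$ by semidefiniteness. The form $T_{X_0+tX}$ has rank at most $\nu$, and its restriction to $E(X_0)$ is $3\mu$ times the metric. Its Schur complement on $\ker T_{X_0}$ therefore vanishes. The coefficient of $t^2$ in this equation gives
\begin{equation}\label{cl1}
T_X(U,U)=3\mu\sum_i\la J_iX,U\ra^2
\end{equation}
for $U\in\ker T_{X_0}$. Both forms in (\ref{cl1}) have $E(X_0)$ in their kernel, so (\ref{cl1}) holds on all of $V$. Comparing with the description of $T_X$ as a multiple of a projection, we see that the $J_iX$ span $E(X)$ and that
\begin{equation}\label{cl2}
\la J_iX,J_jX\ra=\delta_{ij}|X|^2,\qquad\la J_iX,X\ra=0\qquad(X\in B_1).
\end{equation}
Polarization of (\ref{cl1}) gives, for $a,b,c\in B_1$, the following equality of vectors of $V$:
\begin{equation}\label{cl3}
T(a,b)c=\mu\sum_i\bigl(\la J_ib,c\ra J_ia-\la J_ia,c\ra J_ib-2\la J_ia,b\ra J_ic\bigr).
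\end{equation}

\step{The second step.} Choose a unit $X\in B_1$ such that $P=J_1X$ also lies in $B_1$. We claim that, for every $U\in V$,
\begin{equation}\label{first}
T^U(X,P,\cdot,\cdot)\equiv0\quad\text{on }B.
\end{equation}
Extend $P$ to a smooth curve $P(t)\in E(X+tU)$. By (\ref{psi}), the forms $T^{X+tU}(X+tU,P(t),\cdot,\cdot)$ have rank at most $34p$. Their derivative at $t=0$ therefore has rank at most $68p$. On $a,b\in B$ this derivative equals
$$
T^U(X,P,a,b)+T^X(U,P,a,b)+T^X(X,P'(0),a,b).
$$
By (\ref{swap}), the second term is $\frac12T^U(X,P,a,b)$ and the third is $\frac12T^{P'(0)}(a,b,X,X)=0$. This proves (\ref{first}).

\step{The third step.} Fix a complement of $B$ in $V$. For $a\in B$, let $\kappa_Ya$ be the component in this complement of the covariant derivative, in the direction $Y$, of a section of $B$ extending $a$. It is bilinear in $Y$ and $a$, and takes values in a space of small dimension. Let
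$$
B_2=\{Y\in B_1:\ \kappa_YX=\kappa_YP=0\},
$$
a subspace of small codimension.

By Theorem \ref{szabo}, $\nabla T$ vanishes on sections of $B$. Differentiating this in a direction $Y\in B_2$ gives, for $Z,a,b\in B$,
$$
-T^{YZ}(X,P,a,b)=T^{\kappa_YZ}(X,P,a,b)+T^Z(X,P,\kappa_Ya,b)+T^Z(X,P,a,\kappa_Yb).
$$
As forms in $a,b$, all three terms on the right have small rank, the first by (\ref{first}). The Ricci identity then gives
\begin{equation}\label{ricci}
(R(Y,Z)\cdot T)(X,P,\cdot,\cdot)\equiv0\quad\text{on }B,\qquad\text{for all }Y,Z\in B_2 .
\end{equation}

\step{The fourth step.} Choose a unit $Y\in B_2$ such that $Z=J_2Y$ also lies in $B_2$, and put $L=R(Y,Z)$. Let $a,b\in B_1$ be orthogonal to $Y$, $Z$ and all $J_iX$, $J_iP$, $J_iY$, $J_iZ$. This is a small number of conditions. By (\ref{cl2}) and (\ref{cl3}),
$$
La=-2\mu J_2a,\qquad T(X,P)a=-2\mu J_1a .
$$
Moreover $T(a,b)X$ and $T(a,b)P$ equal $-2\mu\sum_i\la J_ia,b\ra J_iX$ and $-2\mu\sum_i\la J_ia,b\ra J_iP$. Hence $T(LX,P,a,b)+T(X,LP,a,b)$ is a fixed linear combination of the $\la J_ia,b\ra$. It follows that, for some constants $c_i$,
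\begin{align*}
(L\cdot T)(X,P,a,b)&=4\mu^2\bigl(\la J_2a,J_1b\ra-\la J_1a,J_2b\ra\bigr)+\sum_ic_i\la J_ia,b\ra\\
&=8\mu^2\la J_2a,J_1b\ra+\sum_ic_i\la J_ia,b\ra .
\end{align*}

For $u\in\mathbb{R}^\nu$, let $I_u$ be the composition of $\sum u_iJ_i$ with the orthogonal projection onto $B_1$. Write $I_1$, $I_2$ for the operators given by the first two basis vectors. The $I_u$ are skew-adjoint operators on $B_1$. Since $B_1$ has small codimension, (\ref{cl2}) gives
$$
I_uI_v+I_vI_u\equiv-2(u\cdot v)\,\mathrm{Id}.
$$
The preceding computation and (\ref{ricci}) give $I_1I_2\equiv I_u$ for some $u\in\mathbb{R}^\nu$.

Modulo small rank, $I_1I_2$ has square $-\mathrm{Id}$ and anticommutes with $I_1$ and $I_2$. A nonzero multiple of $\mathrm{Id}$ does not have small rank. So $u$ is a unit vector orthogonal to the first two basis vectors, and $\nu\geq3$.

If $\nu\geq4$, take a unit $v$ orthogonal to these three vectors. Modulo small rank, $I_v$ commutes with $I_1I_2$ and anticommutes with $I_u$. Then $I_vI_u\equiv0$, and hence $\mathrm{Id}\equiv0$, which is impossible. Thus $\nu=3$.
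\qed

Theorems \ref{topology}, \ref{ratio} and \ref{mult} prove parts (i), (ii) and (iii). By part (i), $\nu=1$ requires $p$ and $q$ to be even, and $\nu=3$ requires them to be divisible by $4$. These are the signatures in which complex and quaternionic space forms exist, so the last assertion of the Main Theorem follows as well.

\subsection{Index two, and arbitrary signature}

In index two no bound on the dimension is needed. The metrics of \cite{DGV} with two distinct eigenvalues and a Jordan block have no analogue in signature $(2,q)$, $q\geq3$.

\begin{theorem}\label{indextwo}
An Osserman manifold of signature $(2,q)$, $q\geq3$, either has a single Jacobi eigenvalue or is locally a complex space form.
\end{theorem}

\pf
Suppose that $\nu\neq0$. By Theorem \ref{topology}, $\nu=1$, and for timelike $X$ the generalized $\mu$-eigenspace is positive definite. Hence $(T_X)^2=\eta|X|^2T_X$ for timelike $X$, and so for all $X$. Thus $R_X$ is diagonalizable for non-null $X$, and every non-null vector is regular. The two remaining hypotheses of Fact C follow from Theorem \ref{topology}(b) and Lemma \ref{dual}(a). Paracomplex space forms are excluded because their signature is neutral.
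\qed

The proof of Theorem \ref{ratio} depends on definiteness. In arbitrary signature, Theorem \ref{szabo} can take its place, at the price of a stronger bound.

\begin{theorem}\label{anysig}
There is an absolute constant $C'$ with the following property. Let $(M,g)$ be an Osserman manifold of dimension $n$ and any signature, and let $\mu\in\mathbb{R}$. Suppose that $R_X-\mu|X|^2$ has rank at most $r$ on $X^\perp$ for all non-null $X$. If $n\geq C'r^3$, then every Jacobi eigenvalue is $\mu$ or $4\mu$.
\end{theorem}

\pf
We may assume that $r\geq1$ is the maximal rank of $T_X$. Put $m_k=\sum_i(\lambda_i-\mu)^k$, so that $\tr(T_X)^k=m_k|X|^{2k}$. A subspace of codimension less than $n/2$ contains a non-null vector. So we can choose $X$ in the space $B$ of Theorem \ref{szabo} with $|X|^2=\varepsilon=\pm1$.

Fix $k\geq2$. There is a basis $\{P_i\}$ of the image of $T_X$, with at most $r$ elements, such that $(T_X)^k=\sum c_i\la P_i,\cdot\ra P_i$. Impose the following linear conditions on $Y\in B$, for all $i$ and $j$:
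\begin{itemize}
\item $Y$ satisfies the hypotheses of Lemma \ref{key} with $P=P_i$, and lies in the kernel of each of the six terms of (\ref{err});
\item $T_{X,Y}(P_i,P_j)=0$;
\item $T^Y_XP_i=0$.
\end{itemize}
By (\ref{ranks}), the first two items impose $O(r^2)$ conditions. For the third, (\ref{swap}) gives $T^Y_X(U,P_i)=\frac12T^{P_i}_X(U,Y)$ for $U\in B$. So it imposes at most $2r+\operatorname{codim}B$ conditions for each $i$. The total codimension is $O(r^3)$, and for $C'$ large we can choose $Y$ non-null. Put $\sigma=\sum c_i|T(X,P_i)Y|^2$.

The function $\tr(T_{X(t)})^{k+1}$ is constant when $X(t)$ is parallel along the geodesic with initial velocity $Y$. In its second derivative, the terms quadratic in $T^Y_X$ vanish, because $T^Y_XT_X=T_XT^Y_X=0$ and $k\geq2$. Hence $\tr\bigl((T_X)^kT^{YY}_X\bigr)=0$. By (\ref{key2}) this reads
$$
2\mu\,m_{k+1}\,\varepsilon^{k+1}|Y|^2=\tfrac32\,\sigma .
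$$

Next compare the coefficients of $t^2$ in $\tr(T_{X+tY})^{k+2}=m_{k+2}(\varepsilon+t^2|Y|^2)^{k+2}$. The conditions on $Y$ give $\tr\bigl((T_X)^{k+1}T_Y\bigr)=0$ and $T_XT_{X,Y}T_X=0$. What remains is $\tr\bigl((T_X)^k(2T_{X,Y})^2\bigr)=m_{k+2}\,\varepsilon^{k+1}|Y|^2$. By (\ref{key1}) this reads
$$
\tfrac94\,\sigma=m_{k+2}\,\varepsilon^{k+1}|Y|^2 .
$$
Therefore $m_{k+2}=3\mu\,m_{k+1}$. In other words, $\sum_i(\lambda_i-\mu)^{k+1}(\lambda_i-4\mu)=0$ for all $k\geq2$. By the Vandermonde determinant, each $\lambda_i$ is $\mu$ or $4\mu$.
\qed

\begin{remark}\rm
A Ricci-flat Osserman manifold with $q\geq17p$ has nilpotent Jacobi operators, since the eigenvalues add up to $(n-1+3\nu)\mu$.

Theorem \ref{anysig} also shows that the algebraic flexibility found in \cite{GI1} is not geometric. There it is proved that, for any linear map $J$, the map $J\oplus0$ is the Jacobi operator of a Jordan-Osserman algebraic curvature tensor when the zero block has a suitable large size. For an Osserman manifold, a sufficiently large zero block forces $J$ to be nilpotent.
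\end{remark}

\begin{remark}\rm
The conclusion of the Main Theorem cannot be strengthened to local symmetry when $p\geq2$. Let $g_0$ be the product of a flat metric and a non-flat strict Walker four-metric. It is Ricci-flat, with nilpotent Jacobi operators \cite{DGV}. For the metric $dt^2+e^{2t}g_0$ and $\mu=-1$, the tensor $T$ is the lift of the curvature of $g_0$. This metric is Osserman with the single Jacobi eigenvalue $-1$, and it is not locally symmetric.

A single nonzero eigenvalue with a Jordan block of size two also occurs in dimension four. Consider the neutral version of the metrics of Siklos \cite{Si},
$$
z^{-2}\bigl(dz^2-dy^2+2\,du\,dv+h\,du^2\bigr),\qquad h=\tfrac12zw^2-\tfrac16w^3,\quad w=z+y .
$$
It is Einstein, because $h_{zz}-h_{yy}=2h_z/z$. Its Weyl tensor is a nowhere zero multiple of $(du\wedge dw)\otimes(du\wedge dw)$. So $T_X$ is nilpotent of rank one for every non-null $X$, again with $\mu=-1$. This case has to be added to the two alternatives in the Main Theorem of \cite{DGV}.
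\end{remark}

\begin{remark}\label{open}\rm
We have not answered the question of \S1 in all signatures. For $p<q$, the ratio of the eigenvalues remains open when $p$ and $q$ are even, $p\geq4$ and $q<17p$. The multiplicity $\nu$ remains open when $p$ and $q$ are divisible by $4$ and $q<Cp^2$. In neutral signature, Theorem \ref{anysig} does not cover nilpotent parts of large rank. The constants $C$ and $C'$ are effective, and no attempt has been made to optimize them or the constant $17$.
\end{remark}

\end{document}
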